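\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Fi}{\mathcal F^{-1}}

\title{Space-time estimates of the 3D bipolar compressible Navier-Stokes-Poisson system with arbitrary sound speeds and total charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We describe pointwise the small localized solutions of the 3D bipolar compressible Navier-Stokes-Poisson system (BNSP). No relation between the two pressure laws or viscosities is assumed, and no condition is put on the initial electric field. The solution is the sum of an explicit Coulomb wave oscillating at the plasma frequency, an explicit Huygens' wave, and a remainder bounded by a diffusion wave and a weaker acoustic wake. As a consequence, the generalized Huygens' principle holds if and only if the total charge is zero. This settles the case of unequal sound speeds, left open by Wu and Wang. Each derivative gains a factor $(1+t)^{-1/2}$, and the decay required of the data is optimal. When the sound speeds differ, the charge density itself carries a Huygens' wave, of size $t^{-3}$.

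\medskip
\noindent\textbf{Key Words:} Green's function; bipolar Navier-Stokes-Poisson; Huygens' principle; plasma oscillation.

\noindent\textbf{MSC2010:} 35B40; 35E05; 35P15; 35Q35.

\section{Introduction}

A viscous plasma of ions ($i=1$) and electrons ($i=2$) in $\mathbb R^3$ is modelled by
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho_i+\dv m_i=0,\\
&\partial_tm_i+\dv\frac{m_i\otimes m_i}{\rho_i}+\nabla P_i(\rho_i)=\mathcal L_i\frac{m_i}{\rho_i}+q_i\rho_iE,\\
&E=\nabla\phi,\qquad\Delta\phi=q_1\rho_1+q_2\rho_2,\qquad\phi\to0\ \text{ as }|x|\to\infty.
\end{aligned}\right.
\end{equation}
Here $\rho_i$ and $m_i$ are the densities and momenta, and $q_1>0>q_2$. The pressures are smooth with $P_i'>0$. The operators $\mathcal L_i=\mu_i\Delta+\mu_i'\nabla\dv$ are elliptic: $\mu_i>0$ and $\mu_i+\mu_i'>0$. After rescaling $\phi$, the system of \cite{WW24} is the case $q_1=\sqrt{4\pi}Ze$, $q_2=-\sqrt{4\pi}e$. We fix constants $\bar\rho_i>0$ with $q_1\bar\rho_1+q_2\bar\rho_2=0$ and write
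\[
\sigma_i=\rho_i-\bar\rho_i,\qquad c_i^2=P_i'(\bar\rho_i),\qquad U=(\sigma_1,m_1,\sigma_2,m_2),\qquad V=(U,E),\qquad U_0=U|_{t=0}.
\]

For the compressible Navier-Stokes equations, small global solutions go back to Matsumura and Nishida \cite{MN}, and their wave pattern to Hoff and Zumbrun \cite{HZ1,HZ2}. Liu and Wang \cite{LW} bounded the solution by a diffusion wave (D-wave) plus a Huygens' wave (H-wave). A bound of this form is called the generalized Huygens' principle. See \cite{LN,LWW} for further analysis of the interaction of these waves, and \cite{WZ} for a recent result on a different two-fluid model.

For a single charged fluid, the electric field suppresses the H-wave and slows the decay of the momentum \cite{LMZ,WaWu}. For BNSP, existence and $L^2$-decay were obtained in \cite{LYZ} for equal viscosities and in \cite{WZZ,CWZ} for unequal ones. Wu and Wang \cite{WW17} gave pointwise estimates when the viscosities and the sound speeds are equal. The closest earlier result, and to our knowledge the strongest for unequal viscosities, is their Theorem 1.1 in \cite{WW24}. It gives the generalized Huygens' principle for small $H^6$ data under the assumptions
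\begin{equation}\label{old}
c_1=c_2,\qquad|D^\alpha U_0|\le\ve(1+|x|^2)^{-r}\ \ (|\alpha|\le2,\ r>\tfrac{21}{10}),\qquad|\nabla\phi_0|\le\ve(1+|x|^2)^{-r_1}\ \ (r_1>\tfrac32),
\end{equation}
where $Z$ is normalized to $1$. The case $c_1\ne c_2$ is left open in \cite[Remark 1.2]{WW24}.

We remove the first and the last assumption in \eqref{old}. There are two difficulties. First, the method of \cite{WW17,WW24} bounds the charge density by a D-wave and then inverts the Laplacian. For $c_1\neq c_2$ such a bound is false, by Theorem \ref{sharp}(ii) below. We treat $E$ as an unknown of the evolution instead. In the resulting system the only non-conservative term enters the acoustic modes with a factor $|\xi|^2$.

Second, charged data produce an oscillating field of size $(1+t+|x|^2)^{-1}$. Its quadratic effects are too large for convolution estimates with absolute values. However, up to faster decaying errors they are periodic in time, with the plasma period. We therefore sum by parts over this period, and include the difference of the solution over one period in the ansatz. This is a variant of the normal form idea of Shatah \cite{Sh}.

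To state the results, put
\begin{gather*}
\bar\rho=\bar\rho_1+\bar\rho_2,\quad\theta_i=\frac{\bar\rho_i}{\bar\rho},\quad\nu_i=\frac{\mu_i+\mu_i'}{\bar\rho_i},\quad\beta_1=-\beta_2=\frac1{q_1-q_2},\quad\omega=(q_1^2\bar\rho_1+q_2^2\bar\rho_2)^{1/2},\\
c^2=\theta_1c_1^2+\theta_2c_2^2,\quad\nu=\theta_1\nu_1+\theta_2\nu_2,\quad c_*^2=\theta_2c_1^2+\theta_1c_2^2,\quad\nu_*=\theta_2\nu_1+\theta_1\nu_2,\\
\kappa=\frac{\nu_*}2-\frac{\ii c_*^2}{2\omega},\quad\kappa_0=\beta_1(c_1^2-c_2^2),\quad\kappa_1=\beta_1(\nu_1-\nu_2),\\
\tau=1+t,\qquad R=\sqrt\tau+|x|,\qquad d=\sqrt\tau+\big||x|-ct\big|,\qquad S=\tau+|x|.
\end{gather*}
Thus the D-wave is comparable to $R^{-3}$ and the H-wave to $\tau^{-1/2}d^{-3}$. Let $Q$, $a_*$ and $M_*$ be the integrals at $t=0$ of $q_1\sigma_1+q_2\sigma_2$, $\sigma_1+\sigma_2$ and $m_1+m_2$. The \emph{Coulomb wave} is $V^C=(0,\beta_1J^C,0,\beta_2J^C,E^C)$, where
\[
E^C=Q\operatorname{Re}(e^{\ii\omega t}\nabla\Phi),\qquad J^C=\omega Q\operatorname{Im}(e^{\ii\omega t}\nabla\Phi),\qquad\Phi=-\frac1{4\pi|x|}\operatorname{erf}\frac{|x|}{\sqrt{4\kappa\tau}}.
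\]
The \emph{Huygens' wave} is $V^H=(\theta_1a^H,\theta_1M^H,\theta_2a^H,\theta_2M^H,0)$, where
\begin{gather*}
a^H=a_*\Delta\Psi-M_*\cdot\nabla\mathbf w,\qquad M^H=-c^2a_*\nabla\mathbf w+\nabla(M_*\cdot\nabla\Psi),\\
\mathbf w=\frac{\mathsf g(|x|-ct)-\mathsf g(|x|+ct)}{4\pi c|x|},\qquad\Psi=-\frac1{4\pi|x|}\int_{ct-|x|}^{ct+|x|}\mathsf g(v)\,dv,\qquad\mathsf g(v)=\frac{e^{-v^2/(2\nu\tau)}}{\sqrt{2\pi\nu\tau}}.
\end{gather*}
This is the acoustic part of the artificial viscosity profile of \cite{HZ1,HZ2}.

\begin{theorem}\label{main}
Let $\ell\ge2$ be an integer and let $r>2$. If
\[
\ve:=\|U_0\|_{H^{\ell+4}}+\sum_{|\alpha|\le\ell}\sup_x\,(1+|x|^2)^r|D^\alpha U_0(x)|
\]
is sufficiently small, then \eqref{sys} has a unique global classical solution $V\in C([0,\infty);H^{\ell+4})$. For all $x$, all $t\ge0$ and $|\alpha|\le\ell$,
\begin{equation}\label{est}
|D^\alpha(V-V^C-V^H)|\le C\ve\,\tau^{-|\alpha|/2}\big(R^{-3}+S^{-1}d^{-5/2}\big).
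\end{equation}
For $|\alpha|\le\ell-1$, the electric field satisfies
\begin{equation}\label{estE}
\Big|D^\alpha\Big(E-E^C-\frac{\kappa_0}{\bar\rho}\nabla a^H\Big)\Big|\le C\ve\,\tau^{-|\alpha|/2}\big(R^{-3}+\tau^{-1/2}S^{-1}d^{-5/2}\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Under these assumptions, for $|\alpha|\le\ell$,
\begin{equation}\label{huy}
|D^\alpha(V-V^C)|\le C\ve(1+t)^{-\frac{3+|\alpha|}2}\Big(1+\frac{|x|^2}{1+t}\Big)^{-\frac32}+C\ve(1+t)^{-\frac{4+|\alpha|}2}\Big(1+\frac{(|x|-ct)^2}{1+t}\Big)^{-\frac32}.
\end{equation}
In particular $\sigma_1$, $\sigma_2$ and $m_1+m_2$ always obey this bound. The whole of $U$ obeys it if and only if $Q=0$.
\end{corollary}

\begin{theorem}\label{sharp}
The estimates above are sharp in the following senses.
\begin{enumerate}
\item[(i)] If $Q\ne0$, then $\|(m_i,E)(t)\|_{L^\infty}$ is comparable to $t^{-1}$ for large $t$.
\item[(ii)] If $(a_*,M_*)\ne0$, then for large $t$ the supremum of $|\sigma_i|$ over the shell $||x|-ct|\le\sqrt t$ is comparable to $t^{-2}$. If also $c_1\ne c_2$, that of $|q_1\rho_1+q_2\rho_2|$ is comparable to $t^{-3}$.
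\item[(iii)] There are data with $Q=0$ and arbitrarily small $\ve>0$ such that $|m_i|\ge\ve R^{-3}/C$ on the $x_1$-axis for $t\ge C$ and $|x|\le t/C$.
\item[(iv)] For $r=2$, there are data with $Q=0$ and arbitrarily small $\ve$ for which $(1+|x|)^3|U|$ is unbounded on $\mathbb R^3\times[0,1]$. So \eqref{huy} fails for $r=2$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Gauss' law, the last condition in \eqref{old} forces $Q=0$. Hence Corollary \ref{cor} with $\ell=2$ contains the estimate of \cite[Theorem 1.1]{WW24}, in the same space $H^6$. Even under \eqref{old}, it improves that estimate by the factor $(1+t)^{-|\alpha|/2}$. We do not claim that the index $\ell+4$, or the exponent $5/2$ in \eqref{est}, is optimal.
\end{remark}

\noindent\textbf{Notation.} Constants $C$, $\gamma>0$, and those implicit in $\ls$ and $\sim$, depend only on $\ell$, $r$ and the system unless stated otherwise. We write $\jb x=(1+|x|^2)^{1/2}$, $\tau_s=1+s$, $k=|\xi|$, $\hat f=\int e^{-\ii x\cdot\xi}f\,dx$ and $T=2\pi/\omega$. The norm of $L^2$ is $\|\cdot\|$, and $\mathbb P$ is the Leray projection. Convolutions are in $x$. A change of the unit of length allows us to take $c=1$ from now on.

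Section 2 contains the spectral analysis and Section 3 the pointwise bounds for Green's function. The results are proved in Section 4. The convolution estimates are proved in the Appendix.

\section{Green's function}
\subsection{Linearization and reformulation}

Put $a=\sigma_1+\sigma_2$, $M=m_1+m_2$, $\varrho=q_1\sigma_1+q_2\sigma_2=\dv E$ and $J=q_1m_1+q_2m_2$. Then
\[
\sigma_i=\theta_ia+\beta_i\varrho,\quad m_i=\theta_iM+\beta_iJ,\quad q_i\bar\rho_i=\omega^2\beta_i,\quad q_1\beta_1=\theta_2,\quad q_2\beta_2=\theta_1.
\]
As in \cite{WW17}, we use the identity $\varrho E=\dv(E\otimes E-\frac12|E|^2I)$. The momentum equations become
\begin{equation}\label{pert}
\partial_tm_i+c_i^2\nabla\sigma_i-\bar\rho_i^{-1}\mathcal L_im_i-q_i\bar\rho_iE=\dv F_i+\mathcal L_ih_i+\beta_ig,
\end{equation}
where
\begin{gather*}
F_i=-\frac{m_i\otimes m_i}{\rho_i}-\big(P_i(\rho_i)-P_i(\bar\rho_i)-c_i^2\sigma_i\big)I+q_i\beta_i\Big(E\otimes E-\frac12|E|^2I\Big),\\
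h_i=-\frac{\sigma_im_i}{\bar\rho_i\rho_i},\qquad g=\frac{\omega^2}{\bar\rho}\,aE.
\end{gather*}
We write $F=(F_1,F_2)$ and $h=(h_1,h_2)$. The term $g$ appears in the equation for $J$ but not in that for $M$. Also $\partial_tE=-(I-\mathbb P)J$.

The linear part of the equation for $\mathbb Pm_i$ is a heat equation. For a vector field $v$, let $v^\parallel=\ii\xi\cdot\hat v/k$. The linearized system for $Y=(\hat a,M^\parallel,E^\parallel,J^\parallel)$ is $\partial_tY=A(k)Y$, with
\[
A(k)=\begin{pmatrix}0&-k&0&0\\k&-\nu k^2&\kappa_0k^2&-\kappa_1k^2\\0&0&0&-1\\\omega^2\bar\rho^{-1}\kappa_0k&-\omega^2\bar\rho^{-1}\kappa_1k^2&\omega^2+c_*^2k^2&-\nu_*k^2\end{pmatrix}.
\]

\subsection{Spectral analysis for the compressible part}

\noindent\textbf{\textit{Low frequency part.}}

\begin{lemma}\label{spec}
Near $k=0$, the matrix $A(k)$ has analytic eigenvalues $\lambda$, an analytic basis of eigenvectors $\mathbf r$, and an analytic dual basis $\mathbf l$. There are two \emph{acoustic} modes,
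\begin{gather*}
\lambda=\pm\ii k-\tfrac\nu2k^2+O(k^3),\qquad\mathbf r=\big(1,\ \mp\ii+O(k),\ -\kappa_0\bar\rho^{-1}k+O(k^2),\ O(k^2)\big),\\
\mathbf l=\tfrac12\big(1+O(k),\ \pm\ii+O(k),\ O(k^2),\ O(k^2)\big),
\end{gather*}
and two complex conjugate \emph{plasma} modes, of which one is
\[
\lambda=\ii\omega-\kappa k^2+O(k^4),\qquad\mathbf r=\big(O(k^3),O(k^2),1,-\lambda\big),\qquad\mathbf l=\tfrac12(0,0,1,\ii/\omega)+O(k).
\]
\end{lemma}

\begin{proof}
Put $p_1=\lambda^2+\nu k^2\lambda+k^2$ and $p_2=\lambda^2+\nu_*k^2\lambda+\omega^2+c_*^2k^2$. An eigenvector satisfies $\mathbf r_2=-\lambda\mathbf r_1/k$, $\mathbf r_4=-\lambda\mathbf r_3$ and
\[
p_1\mathbf r_1=-k^3(\kappa_0+\kappa_1\lambda)\mathbf r_3,\qquad p_2\mathbf r_3=-\omega^2\bar\rho^{-1}k(\kappa_0+\kappa_1\lambda)\mathbf r_1.
\]
The characteristic equation is therefore $p_1p_2=\omega^2\bar\rho^{-1}k^4(\kappa_0+\kappa_1\lambda)^2$. Apply the implicit function theorem to $\lambda$ near $\pm\ii\omega$, and to $\lambda/k$ near $\pm\ii$. This gives the eigenvalues and eigenvectors. The latter are independent at $k=0$, so the dual basis is analytic, with the stated values at $k=0$. For an acoustic mode, the last two columns of $\mathbf lA=\lambda\mathbf l$ give $\omega^2\mathbf l_4-\lambda\mathbf l_3=O(k^2)$ and $\mathbf l_3+\lambda\mathbf l_4=O(k^2)$. Hence $\mathbf l_3,\mathbf l_4=O(k^2)$.
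\end{proof}

Fix a small $k_0\le1$ and a smooth radial cutoff $\chi$ supported in $k\le k_0$, equal to $1$ near $0$. Let $\Sigma^j$ be the class of symbols with $|\partial_\xi^\beta b|\le C_\beta k^{j-|\beta|}$ for $0<k\le k_0$.

To each mode in Lemma \ref{spec} we attach the amplitude $z=\chi\,\mathbf l\cdot Y$. We add two \emph{shear} modes, $z=\chi\widehat{\mathbb Pm_i}$ with $\lambda=-\mu_ik^2/\bar\rho_i$. Plasma and shear modes are called \emph{diffusive}. Summing over the six modes, we have $\chi\hat V=\sum\mathbf vz$ with $\mathbf v\in\Sigma^0$. Lemma \ref{spec} and \eqref{pert} give the following properties.
\begin{itemize}
\item[(P1)] For an acoustic mode, the $E$-component of $\mathbf v$ lies in $\Sigma^1$. For a diffusive mode, its two density components lie in $\Sigma^1$ and their sum lies in $\Sigma^3$.
\item[(P2)] $\partial_tz=\lambda z+\mathfrak n$, where $\mathfrak n=\chi(b_1\hat F+b_2\hat h+b_0\hat g)$ and $b_j\in\Sigma^j$. For an acoustic mode, $b_0\in\Sigma^2$.
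\item[(P3)] $z(0)=\chi b_{\rm in}\hat U_0$ for acoustic and shear modes, and $z(0)=\chi(b_{\rm in}\hat U_0+\mathbf l_3k^{-1}\hat\varrho_0)$ for plasma modes. In each case $b_{\rm in}\in\Sigma^0$.
\item[(P4)] $e^{\lambda T}-1\in\Sigma^2$ for a diffusive mode. For an acoustic mode, $e^{\lambda T}-1\in\Sigma^1$ and $(e^{\lambda T}-1)^{-1}\in\Sigma^{-1}$.
\end{itemize}
The \emph{leading part} of $z$ is defined by
\[
z^0=\chi e^{\lambda t}b_{\rm in}\hat U_0(0)\ \ \text{(acoustic)},\qquad z^0=\chi e^{\lambda t}\mathbf l_3k^{-1}Q\ \ \text{(plasma)},\qquad z^0=0\ \ \text{(shear)}.
\]

\noindent\textbf{\textit{High frequency part.}}
Let $\hat G(\xi,t)$ be the matrix that maps $\hat U_0$ to $\hat V(t)$ for the linearized system, and let $\hat G^h=(1-\chi)\hat G$.

\begin{lemma}\label{hf}
For every $\beta$, $|\partial_\xi^\beta\hat G^h|\ls e^{-\gamma t}k^{-|\beta|}$. The columns acting on the momenta satisfy the better bound $e^{-\gamma t}(1+t^{-1/2})k^{-1-|\beta|}$.
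\end{lemma}

\begin{proof}
This is clear for the incompressible part. The compressible part solves
\[
\hat\sigma_i'=-km_i^\parallel,\qquad(m_i^\parallel)'=c_i^2k\hat\sigma_i-\nu_ik^2m_i^\parallel+q_i\bar\rho_iE^\parallel,\qquad E^\parallel=\hat\varrho/k.
\]
By Cauchy's estimates, it suffices to prove the case $\beta=0$ for complex $k$ in a thin sector about the positive axis, away from $0$.

For large $|k|$, put $y_i=\hat\sigma_i-m_i^\parallel/(\nu_ik)$ and $w_i=m_i^\parallel-c_i^2\hat\sigma_i/(\nu_ik)$; the second is the effective velocity of \cite{Ha}. Then
\[
y_i'=-\frac{c_i^2}{\nu_i}y_i+O(|k|^{-2}|y|+|k|^{-1}|w|),\qquad w_i'=-\nu_ik^2w_i+O(|k|^{-1}|y|+|w|).
\]
Hence $|y|+|w|/|k|$ decays exponentially. Inserting this in the equation for $w$ gives
\[
|y(t)|+|w(t)|\ls e^{-\gamma t}\big(|y(0)|+|k|^{-1}|w(0)|\big)+e^{-\gamma|k|^2t}|w(0)|.
\]
Both bounds follow, since $|y(0)|\ls|w(0)|/|k|$ when the initial densities vanish.

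For real $k>0$, the quantity $\sum_i(c_i^2|\hat\sigma_i|^2+|m_i^\parallel|^2)/\bar\rho_i+|E^\parallel|^2$ has derivative $-2k^2\sum_i\nu_i|m_i^\parallel|^2/\bar\rho_i$. So an eigenvector with $\operatorname{Re}\lambda\ge0$ has $m_i^\parallel=0$, and then $c_i^2k\hat\sigma_i+q_i\bar\rho_iE^\parallel=0$. Multiplying by $\overline{\hat\sigma_i}/(k\bar\rho_i)$ and summing shows that it vanishes. By compactness, the decay is uniformly exponential in a complex neighborhood of the remaining range of $k$.
\end{proof}

\section{Pointwise space-time behavior of Green's function}

We use the weights
\begin{gather*}
\cH=\tau^{-1/2}d^{-3},\qquad\Theta=R^{-3}+\cH,\qquad\cA=S^{-1}R^{-2}+\cH,\qquad\cR=S^{-1}(R^{-2}+d^{-5/2}),\\
\cB=S^{-2}\cH,\qquad\cM=R^{-5}+\cB,\qquad\cN=S^{-1}R^{-4}+\cB,\qquad K_j=S^{-1}d^{-2-j}.
\end{gather*}
A weight without arguments is evaluated at $(x,t)$. Note that $R\le S\le\sqrt\tau R$, $d\le2S$ and $S\ls R+d$. Treating $|x|\le2\tau$ and $|x|>2\tau$ separately gives $\cH\ls\tau^{1/4}S^{-9/4}\le S^{-2}$. Since $R\sim S$ or $d\sim S$ at each point, we also have $R^{-2}\cH\ls\cN$. It follows that
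\begin{equation}\label{wts}
\begin{gathered}
K_1\ls\cR\ls\cA\le\Theta\ls R^{-2},\qquad\tau^{-1/2}\Theta\le\cA,\qquad\tau^{-1/2}\cM\le\cN\le\cM,\\
R^{-2}\Theta\ls\cM,\qquad R^{-2}\cA+\Theta^2\ls\cN,\qquad R^{-4}\Theta\ls\tau^{-1/2}\cN.
\end{gathered}
\end{equation}

\subsection{Space-time behavior of the low frequency part}

Let $\Gamma^j$ be the class of symbols $b(\xi,t)$ with
\[
|\partial_\xi^\beta b|\le C_{\beta,N}\,k^{j-|\beta|}(1+\tau k^2)^{-N}\qquad\text{for all }\beta,N\text{ and }\xi\neq0.
\]
Then $\Gamma^{j+p}\subset\tau^{-p/2}\Gamma^j$ for $p\ge0$. For $b\in\Sigma^j$, the symbol $\chi be^{\lambda t}$ lies in $e^{\lambda(0)t}\Gamma^j$ for a diffusive mode, and in $e^{\pm\ii kt}\Gamma^j$ for an acoustic mode.

\begin{lemma}\label{ker}
If $b\in\Gamma^j$ and $j>-2$, then $|\Fi b|\ls R^{-3-j}$ and $|\Fi(e^{\pm\ii kt}b)|\ls K_j$. Only finitely many of the constants $C_{\beta,N}$ are used.
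\end{lemma}

\begin{proof}
For smooth $\psi$ supported in $\frac12\le k\le2$, we have the classical estimate
\[
|\Fi(e^{\pm\ii kt}\psi)|\le C_N(1+|x|+t)^{-1}\big(1+||x|-t|\big)^{-N}.
\]
It follows from stationary phase on the sphere and integration by parts in $k$, and $C_N$ involves finitely many derivatives of $\psi$. Decompose $b$ into dyadic pieces with $k\sim1/L$ and rescale. The pieces contribute $L^{-3-j}(1+R/L)^{-N}$ to the first kernel and $S^{-1}L^{-2-j}(1+d/L)^{-N}$ to the second. Now sum over dyadic $L$.
\end{proof}

Let $V^0$ and $V^1$ be the sums of $\Fi(\mathbf vz^0)$ over the plasma modes and over the acoustic modes, respectively. Let $\sigma_i^0$ be the density components of $V^0$, and $E^1$ the field component of $V^1$.

\begin{lemma}\label{lead}
We have $V^0=e^{\ii\omega t}\varphi_++e^{-\ii\omega t}\varphi_-$, and for all $p$ and $\alpha$,
\begin{gather}
|\partial_t^pD^\alpha\varphi_\pm|\ls\ve R^{-2-2p-|\alpha|},\quad|D^\alpha(V^0-V^C)|+|D^\alpha\sigma_i^0|\ls\ve R^{-3-|\alpha|},\quad|\sigma_1^0+\sigma_2^0|\ls\ve R^{-5},\label{V0}\\
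|D^\alpha(V^1-V^H)|+\tau^{1/2}|D^\alpha(E^1-\kappa_0\bar\rho^{-1}\nabla a^H)|\ls\ve\tau^{-|\alpha|/2}K_1,\label{V1}\\
|D^\alpha V^H|\ls\ve\tau^{-|\alpha|/2}\big(\tau^{-2}e^{-(|x|-t)^2/(C\tau)}+S^{-3}\big)\ls\ve\tau^{-|\alpha|/2}\cA.\label{VH}
\end{gather}
\end{lemma}

\begin{proof}
The Fourier transforms of $\Phi$, $\mathbf w$ and $\Psi$ are
\[
-k^{-2}e^{-\kappa\tau k^2},\qquad k^{-1}\sin(kt)\,e^{-\nu\tau k^2/2},\qquad-k^{-2}\cos(kt)\,e^{-\nu\tau k^2/2}.
\]
By Lemma \ref{spec}, $\partial_t^p\hat\varphi_\pm\in\ve\Gamma^{2p-1}$. Replacing $\chi e^{\lambda t}$, $\mathbf r$ and $\mathbf l$ by their leading terms turns $V^0$ into $V^C$ and $V^1$ into $V^H$. The errors are sums of symbols in $\ve e^{\pm\ii\omega t}\Gamma^0$ and in $\ve e^{\pm\ii kt}\Gamma^1$, respectively. In the same way $E^1$ turns into $\kappa_0\bar\rho^{-1}\nabla a^H$, with errors in $\ve e^{\pm\ii kt}\Gamma^2$. So (P1) and Lemma \ref{ker} give \eqref{V0} and \eqref{V1}.

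For $|x|\ge\tau/2$, \eqref{VH} follows by differentiating the formulas for $\mathbf w$ and $\Psi$. These functions are the convolutions of a Gaussian of variance $\nu\tau$ with $(4\pi t)^{-1}dS_{|y|=t}$ and with $-(4\pi|y|)^{-1}1_{|y|>t}$. So for $|x|\le\tau/2$ they are $O(e^{-\gamma t})$, as are their derivatives.
\end{proof}

\subsection{Space-time behavior of the high frequency part}

Put $f^*(x)=\sup_y\jb{x-y}^{-5}|f(y)|$. Let $\mathfrak m$ vanish near $0$ and satisfy $|\partial^\beta\mathfrak m|\le C_\beta k^{-|\beta|}$. The dyadic piece of $\mathfrak m(D)f$ at frequency $2^j$ is bounded both by $Cf^*(x)$ and by $C2^{-j}\|\nabla f\|_\infty$. Taking a geometric mean and summing gives
\begin{equation}\label{mult}
|\mathfrak m(D)f(x)|\le C_\vartheta f^*(x)^{1-\vartheta}\|\nabla f\|_\infty^\vartheta,\qquad0<\vartheta<1.
\end{equation}
By Lemma \ref{hf}, this applies to $G^h$ with a factor $e^{-\gamma t}$. It also applies to first derivatives of the momentum columns of $G^h$, with a factor $e^{-\gamma t}(1+t^{-1/2})$.

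\section{Pointwise estimate for the nonlinear problem}

Global existence is known \cite{WZZ,CWZ}. We recall the argument, because we need inequality \eqref{damp}.

\begin{lemma}\label{en}
If $\|U_0\|_{H^{\ell+4}\cap L^{6/5}}\ls\ve$ is small, there is a unique global solution $V\in C([0,\infty);H^{\ell+4})$. It satisfies $\|V\|_{H^{\ell+4}}\ls\ve$ and
\begin{equation}\label{damp}
\|\nabla^\ell V(t)\|_{H^4}^2\ls\ve^2e^{-\gamma t}+\|\nabla^\ell V(t)\|^2+\int_0^te^{-\gamma(t-s)}\|\nabla^\ell V(s)\|^2ds.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|E(0)\|\ls\|\varrho_0\|_{L^{6/5}}\ls\ve$. Local existence and uniqueness are as in \cite{MN}, the field being a term of lower order. Put $n=\ell+4$ and $u_i=m_i/\rho_i$, and suppose that $\|V\|_{H^n}\le\delta$ is small. The physical energy is nonincreasing, so $\|V(t)\|\ls\ve$. Write
\[
\partial_t\sigma_i+\bar\rho_i\dv u_i=f_1,\qquad\partial_tu_i+\frac{c_i^2}{\bar\rho_i}\nabla\sigma_i-\frac1{\bar\rho_i}\mathcal L_iu_i=q_iE+f_2,
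\]
and put $\mathsf d=\|\nabla^n\sigma\|+\|\nabla^{n+1}u\|$, $\mathsf e=\|\nabla^{n-1}(\sigma,u,E)\|$. The Moser product and commutator estimates give
\[
\|\nabla^{n-1}(f_1,f_2)\|\ls\delta(\mathsf d+\mathsf e),\qquad|(\nabla^nf_1,\nabla^n\sigma_i)|\ls\delta(\mathsf d+\mathsf e)^2.
\]
Consequently
\begin{align*}
\tfrac d{dt}\big(c_i^2\bar\rho_i^{-2}\|\nabla^n\sigma_i\|^2+\|\nabla^nu_i\|^2\big)+\gamma\|\nabla^{n+1}u_i\|^2&\ls\mathsf e^2+\delta\mathsf d^2,\\
\tfrac d{dt}(\nabla^{n-1}u_i,\nabla^{n-1}\nabla\sigma_i)+\gamma\|\nabla^n\sigma_i\|^2&\ls\|\nabla^{n+1}u_i\|^2+\mathsf e^2+\delta\mathsf d^2,\\
\tfrac d{dt}\|\nabla^{n-1}u_i\|^2&\ls\mathsf e(\mathsf d+\mathsf e).
\end{align*}
Add these, with a small weight on the second. We obtain a functional $\mathcal E\sim\|\nabla^n\sigma\|^2+\|\nabla^{n-1}u\|_{H^1}^2$ with $\mathcal E'+\gamma\mathsf d^2\ls\mathsf e^2$. Since $\|\nabla^{n+1}E\|\ls\mathsf d$, interpolation gives $\mathsf e\le\eta\mathsf d+C_\eta\|\nabla^jV\|$ for any $\eta>0$ and $j\in\{0,\ell\}$. Thus $\mathcal E'+\gamma\mathcal E\ls\|\nabla^jV\|^2$. The case $j=0$ gives the global bound, and $j=\ell$ gives \eqref{damp}.
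\end{proof}

Put $V^h=(1-\chi(D))V$ and $W=V-V^0$. Then
\begin{equation}\label{dec}
W=V^1+\sum\Fi\big(\mathbf v(z-z^0)\big)+V^h,\qquad z-z^0=\big(e^{\lambda t}z(0)-z^0\big)+\int_0^te^{\lambda(t-s)}\mathfrak n(s)\,ds.
\end{equation}
Let $\mathcal W=R^{-3}$ for a diffusive mode, and $\mathcal W=\cR$ for an acoustic mode.

\medskip
\noindent\textbf{Initial propagation.} For $b\in\Sigma^j$ with $j\ge0$, (P3) and Lemma \ref{init} give
\begin{equation}\label{lin}
\big|\Fi\big[b(e^{\lambda t}z(0)-z^0)\big]\big|\ls\ve\tau^{-j/2}\mathcal W.
\end{equation}

\noindent\textbf{Nonlinear coupling.} Set $W(t)=W(0)$ for $t<0$. Our ansatz is expressed by
\[
X=X(t_*)=\ve+\sup_{x,\ 0\le t\le t_*}\Big\{\sum_{|\alpha|\le\ell}\frac{\tau^{|\alpha|/2}|D^\alpha W|}\Theta+\frac{|a|}\cA+\frac{\tau^{1/2}|W(x,t)-W(x,t-T)|}\cA\Big\}.
\]
In Steps 1--5 we assume $X\le1$ and $t\le t_*$, and prove that $X\ls\ve+X^2$. In Step 6 we show that $X$ is finite and continuous.

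\medskip
\noindent\textbf{Step 1. The sources.} By \eqref{V0}, for $|\alpha|\le\ell$,
\[
|D^\alpha V|\ls X\tau^{-|\alpha|/2}R^{-2},\qquad|D^\alpha\sigma_i|\ls X\tau^{-|\alpha|/2}\Theta.
\]
Let $B$ be the symmetric bilinear form given by the quadratic part of $F$. Write
\[
F=F^0+F^\times+F',\qquad F^0=B(V^0,V^0),\qquad F^\times=2B(V^0,W).
\]
Then $F'$ is $B(W,W)$ plus cubic terms, each of which has a factor $\sigma_i$. By \eqref{wts},
\begin{align}
|D^\alpha(F^\times,F',h,g)|&\ls X^2\tau^{-|\alpha|/2}\cM\qquad(|\alpha|\le\ell),\label{s1}\\
|F'|+|\nabla h|+|g|&\ls X^2\cN.\label{s2}
\end{align}
The bound on $g$ in \eqref{s2} uses $|a|\le X\cA$. Also $|V^0(t+T)-V^0(t)|\ls\ve R^{-4}$ by \eqref{V0}. Hence, if $t+T\le t_*$,
\begin{equation}\label{s3}
|F^\times(t+T)-F^\times(t)|\ls X^2\big(R^{-4}\Theta+\tau^{-1/2}R^{-2}\cA\big)\ls X^2\tau^{-1/2}\cN.
\end{equation}

\noindent\textbf{Step 2. High frequencies.} Put $f=(\nabla^\ell F,\nabla^{\ell+1}h,\nabla^\ell g)$. Duhamel's formula and \eqref{mult} give, for $|\alpha|\le\ell$,
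\begin{equation}\label{Vh0}
|D^\alpha V^h|\ls\ve e^{-\gamma t}\jb x^{-4}+\int_0^te^{-\gamma(t-s)}\big(1+(t-s)^{-1/2}\big)f^*(x,s)^{1-\vartheta}\|\nabla f(s)\|_\infty^\vartheta\,ds.
\end{equation}
For the initial data we used $2r>4$ and a sufficiently small exponent in \eqref{mult}.

Since $\|R^{-2}\|\sim\tau^{-1/4}$, \eqref{damp} gives $\|\nabla^\ell V\|_{W^{2,\infty}}\ls X\tau^{-\ell/2-1/4}$. By \eqref{V0} the same holds for $W$. In particular $\|\nabla f\|_\infty\ls X^2\tau^{-\ell/2}$. Landau's inequality
\begin{equation}\label{landau}
|\nabla v(x)|^2\ls\|v\|_{W^{2,\infty}}\sup_{|y-x|\le1}|v(y)|
\end{equation}
gives $|\nabla^{\ell+1}W|\ls X\tau^{-\ell/2-1/8}\Theta^{1/2}$. Using $\cH\ls\tau^{1/4}S^{-9/4}$, we get
\[
|f|\ls X^2\tau^{-\ell/2}R^{-2}\big(R^{-2}+\tau^{-1/8}\Theta^{1/2}\big)\ls X^2\tau^{-\ell/2}R^{-25/8}.
\]
The function $f^*$ has the same bound. Taking $\vartheta=1/25$ in \eqref{Vh0} yields
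\begin{equation}\label{Vh}
|D^\alpha V^h|\ls\ve e^{-\gamma t}\jb x^{-4}+X^2\tau^{-\ell/2}R^{-3},\qquad|\alpha|\le\ell.
\end{equation}

In the next two steps we prove, for every mode, every integer $0\le j\le\ell$ and every $b\in\Sigma^j$,
\begin{equation}\label{duh}
\Big|\Fi\int_0^tb\,e^{\lambda(t-s)}\mathfrak n(s)\,ds\Big|\ls X^2\tau^{-j/2}\mathcal W.
\end{equation}

\noindent\textbf{Step 3. Self-interaction of the Coulomb wave.} By \eqref{V0},
\[
F^0=\sum_{n=0,\pm2}e^{\ii n\omega t}F^0_n,\qquad|\partial_t^pD^\alpha F_n^0|\ls\ve^2\tau^{-p}R^{-4-|\alpha|}.
\]
Estimating $D^\alpha(x^\beta\partial_t^pF_n^0)$ in $L^1$ for $|\alpha|\ge|\beta|$ shows that
\begin{equation}\label{F0}
\partial_t^p\hat F^0_n\in\ve^2\tau^{-1/2-p}\Gamma^0.
\end{equation}
We must bound the inverse transform of
\[
I=\int_0^te^{\lambda(t-s)+\ii n\omega s}\psi(\xi,s)\,ds,\qquad\psi=\chi bb_1\hat F_n^0.
\]
We use throughout that $(1+\tau_{t-s}k^2)(1+\tau_sk^2)\ge1+\tau k^2$. For a diffusive mode this gives $I\in\ve^2\tau^{1/2}\Gamma^{j+1}\subset\ve^2\tau^{-j/2}\Gamma^0$, and Lemma \ref{ker} applies.

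Consider an acoustic mode. Fix a smooth $\zeta_0:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Split $\psi$ by $1-\zeta_0(ks)$ and $\zeta_0(ks)$. On the first piece $ks\le1$, so $e^{\mp\ii ks}$ is a symbol of order $0$. As $\int_0^{1/k}\tau_s^{-1/2}ds\ls k^{-1/2}$, this piece of $I$ lies in $\ve^2e^{\pm\ii kt}\Gamma^{j+1/2}$.

On the second piece, integrate by parts $p$ times in $s$, using $(\lambda-\ii n\omega)^{-1}\in\Sigma^{-1}$. Each step gains a factor $(ks)^{-1}\le2$. Boundary terms occur only at $s=t$, and they lie in $\ve^2\tau^{-1/2}\Gamma^j$. The remaining integral is $e^{\pm\ii kt}$ times a symbol whose derivative $\partial_\xi^\beta$, for $|\beta|<p$, is bounded by
\[
C\ve^2k^{j+1-|\beta|}(1+\tau k^2)^{-N}\int_{1/(2k)}^\infty s^{-1/2}(ks)^{|\beta|-p}ds\ls\ve^2k^{j+\frac12-|\beta|}(1+\tau k^2)^{-N}.
\]
For $p$ large, Lemma \ref{ker} gives
\[
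|\Fi I|\ls\ve^2\tau^{-j/2}\big(S^{-1}d^{-5/2}+\tau^{-1/2}R^{-3}\big)\ls\ve^2\tau^{-j/2}\cR.
\]

\noindent\textbf{Step 4. The other sources.} We obtain the factor $\tau^{-j/2}$ in two ways. For $s\le t/2$, it comes from the kernel, since $\Gamma^{j+p}\subset\tau_{t-s}^{-j/2}\Gamma^p$. In this range we regard $b_2\hat h$ as a symbol in $\Sigma^1$ acting on $\nabla h$. For $s\ge t/4$, we may instead write $b=\sum_{|\alpha|=j}b_\alpha\xi^\alpha$ with $b_\alpha\in\Sigma^0$, move $D^\alpha$ to the source, and use \eqref{s1}.

For a diffusive mode, the kernels are then bounded by $R^{-3}(\cdot,t-s)$. For $s\le t/2$, the kernel acting on $F^\times$ has a further factor $\tau^{-1/2}$, and $\tau^{-1/2}\cM(s)\le\cN(s)$. So \eqref{s1}, \eqref{s2} and Lemma \ref{conv}(a) give \eqref{duh}.

For an acoustic mode, (P2) shows that all the kernels are bounded by $K_1(\cdot,t-s)$. If $|x|\ge4\tau$, or if $d\le64T$ (so that $t$ is bounded), Lemma \ref{conv}(b) gives \eqref{duh}. Assume now that $|x|\le4\tau$ and $d>64T$. The sources $F'$, $h$ and $g$ are covered by \eqref{s1}, \eqref{s2} and Lemma \ref{conv}(b), (c).

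For $F^\times$, keep $(x,t)$ fixed and put
\[
\zeta(s)=\zeta_0(16s/d)\big(1-\zeta_0(2s/t)\big).
\]
This function is supported in $[d/32,t/2]$ and satisfies $|\zeta'|\ls\tau_s^{-1}$. Where $\zeta\ne1$, we have $s\le d/16$ or $s\ge t/4$. So $(1-\zeta)F^\times$ is also covered by Lemma \ref{conv}(b), (c). For the remaining part, define
\[
K(u)=\Fi\big(\chi bb_1e^{\lambda u}\big),\qquad\tilde K(u)=\Fi\big(\chi bb_1(e^{\lambda T}-1)^{-1}e^{\lambda u}\big).
\]
Then $K(u)=\tilde K(u+T)-\tilde K(u)$, and therefore
\[
\int K(t-s)*(\zeta F^\times)(s)\,ds=\int\tilde K(t-s)*\big[(\zeta F^\times)(s+T)-(\zeta F^\times)(s)\big]ds.
\]
The bracket is supported in $d/64\le s\le t/2$. By \eqref{s1}, \eqref{s3} and \eqref{wts}, it is $O(X^2\tau_s^{-1/2}\cN(s))$. By (P4), $|\tilde K(t-s)|\ls\tau^{-j/2}K_0(t-s)$ there. Lemma \ref{conv}(c) now completes the proof of \eqref{duh}.

\medskip
\noindent\textbf{Step 5. Closing the ansatz.} Put $X'=\ve+X^2$. By \eqref{lin} and \eqref{duh},
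\begin{equation}\label{mode}
|\Fi[b(z-z^0)]|\ls X'\tau^{-j/2}\mathcal W,\qquad b\in\Sigma^j,\ 0\le j\le\ell.
\end{equation}
With \eqref{dec}, \eqref{V1}, \eqref{VH} and \eqref{Vh}, this gives $|D^\alpha W|\ls X'\tau^{-|\alpha|/2}\Theta$ for $|\alpha|\le\ell$.

Next consider $a$. The acoustic modes contribute $O(X'\cA)$. By (P1), \eqref{V0}, \eqref{Vh} and \eqref{mode} with $j=2$, all other contributions are $O(X'\tau^{-1}R^{-3})$. Hence $|a|\ls X'\cA$.

It remains to bound $W(t)-W(t-T)$. For $t\le T$, the bound on $W$ suffices. For $t\ge T$,
\[
(z-z^0)(t)-(z-z^0)(t-T)=(e^{\lambda T}-1)(z-z^0)(t-T)+\int_{t-T}^te^{\lambda(t-s)}\mathfrak n(s)\,ds.
\]
By (P4) and \eqref{mode}, the first term contributes $O(X'\tau^{-1}R^{-3})$ for a diffusive mode and $O(X'\tau^{-1/2}\cR)$ for an acoustic one. In the integral, the kernels are $O(\jb x^{-4})$ on $F^\times$, $F'$ and $h$, and $O(\jb x^{-3})$ on $g$. By Lemma \ref{conv}(d) these terms contribute $O(X^2\tau^{-1/2}\cA)$. By \eqref{F0}, the source $F^0$ gives a symbol in $\ve^2\tau^{-1/2}\Gamma^1$, and so contributes $O(\ve^2\tau^{-1/2}R^{-4})$. Finally, (P4) gives $|V^1(t)-V^1(t-T)|\ls\ve K_1\le\ve\tau^{-1/2}\cH$, while $|V^h|\ls X'\tau^{-1}R^{-3}$. All these quantities are $O(X'\tau^{-1/2}\cA)$. We have proved
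\begin{equation}\label{close}
X(t_*)\le1\quad\Longrightarrow\quad X(t_*)\le C\big(\ve+X(t_*)^2\big).
\end{equation}
At $t_*=0$ there are no Duhamel terms, so $X(0)\ls\ve$.

\medskip
\noindent\textbf{Step 6. Finiteness and continuity of $X$.} In this step $t\le t_*$, and constants may depend on $t_*$. Put
\[
\mathsf m(L)=\sup\{|D^\alpha V(x,t)|:\ |x|\ge L,\ t\le t_*,\ |\alpha|\le\ell\}.
\]
Since $V\in C([0,t_*];H^{\ell+4})$, we have $\mathsf m(L)\to0$ as $L\to\infty$. By \eqref{dec}, \eqref{lin} and Lemma \ref{ker},
\begin{equation}\label{lowloc}
|D^\alpha(W-V^h)|\ls\jb x^{-3}+\int_0^t\jb\cdot^{-3}*|V(s)|^2ds.
\end{equation}
Let $|x|\ge L\ge4$. H\"older's inequality gives
\[
\jb\cdot^{-3}*|V|^2\ls L^{-3}\|V\|^2+\big\||V|^2\big\|_{L^3(|y|>L/2)}\ls L^{-3}+\mathsf m(L/2)^{4/3}.
\]
By \eqref{landau}, $f^*\ls L^{-5}+\mathsf m(L/2)^{3/2}$. So \eqref{Vh0} with $\vartheta=1/9$, together with \eqref{V0} and \eqref{lowloc}, gives
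\[
\mathsf m(L)\le CL^{-2}+C\mathsf m(L/2)^{4/3}.
\]
For large $L$ the last term is at most $\mathsf m(L/2)/8$. Iterating, we get $\mathsf m(L)\ls L^{-2}$.

Now \eqref{lowloc} gives $D^\alpha(W-V^h)=O(\jb x^{-3})$. By (P2), the time derivative has the same bound. Next, \eqref{landau} gives $f=O(\jb x^{-3})$, so $D^\alpha V^h=O(\jb x^{-5/2})$ by \eqref{Vh0}. Thus $\nabla^\ell V=O(\jb x^{-5/2})$. Repeating the argument gives $f=O(\jb x^{-13/4})$ and $D^\alpha V^h=O(\jb x^{-25/8})$. Moreover, $D^\alpha V^h$ is continuous in time with values in $L^\infty$. Hence $\jb x^3D^\alpha W$ is continuous in time with values in $L^\infty$ for $|\alpha|\le\ell$, and so is $\jb x^3a$. Since $\Theta\sim\cA\sim\jb x^{-3}$ for bounded times, $X$ is finite and continuous.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
By \eqref{close} and continuity, $X(t_*)\ls\ve$ for all $t_*$. Then \eqref{dec}, \eqref{mode}, \eqref{Vh} and Lemma \ref{lead} give \eqref{est}. By (P1), the acoustic modes enter $E$ with one more order. So \eqref{mode} with $j=|\alpha|+1$ for these modes gives \eqref{estE}.

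Estimate \eqref{huy} follows from \eqref{est}, \eqref{VH} and \eqref{wts}. The wave $V^C$ has no density and no total momentum, and it vanishes when $Q=0$. If $Q\ne0$, then \eqref{huy} gives
\[
\lim_{|x|\to\infty}|x|^2|m_i(x,t)|=\frac{\omega|\beta_iQ\sin\omega t|}{4\pi},
\]
which is not identically zero. So $U$ does not obey the bound in \eqref{huy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) We have $|E^C|^2+\omega^{-2}|J^C|^2=Q^2|\nabla\Phi|^2$ and $\|\nabla\Phi\|_\infty\sim\tau^{-1}$. On the other hand, $V-V^C=O(\tau^{-3/2})$.

(ii) On the shell, $\dv E^C$ is exponentially small. So \eqref{est} and \eqref{estE} give
\[
\sigma_i=\theta_ia^H+O(t^{-9/4}),\qquad\varrho=\kappa_0\bar\rho^{-1}\Delta a^H+O(t^{-13/4}).
\]
The explicit formulas give, for $p=0,1$,
\[
\Delta^pa^H=-\frac{a_*+M_*\cdot x/|x|}{4\pi t}\,\mathsf g^{(2p+1)}(|x|-t)+O(t^{-5/2-p}).
\]
The supremum of the main term is comparable to $t^{-2-p}$.

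(iii) Take $\sigma_i=0$ and $m_i=\delta\theta_ie^{-|x|^2}e_1$ at $t=0$, so that $\ve\sim\delta$ and $\varrho_0=J_0=0$. The linear evolution of $\mathbb Pm_i$ is $\mathbb P(ve_1)$, where $v$ is a positive radial Gaussian of width $\sim\sqrt\tau$ and mass $\sim\delta$. On the $x_1$-axis its first component is
\[
\frac1{2\pi|x|^3}\int_{|y|\le|x|}v\,dy\sim\delta R^{-3}.
\]
Let $|x|\le t/2$. The linear plasma modes are $O(\delta R^{-4})$, because $\mathbf l_2=O(k)$. The wave $V^H$ and the linear high frequencies are $O(\delta e^{-\gamma t})$. The rest of the acoustic modes is $O(\delta\cR)=O(\delta\tau^{-1}R^{-2})$. The nonlinear terms are $O(\delta^2R^{-3})$ by \eqref{duh} and \eqref{Vh}. The shear term therefore dominates when $\delta$ and $R/\tau$ are small.

(iv) Take $\phi_0=\delta\,\partial_1(\jb x^{-1}\log\jb x)$, and let $\sigma_i=\beta_i\Delta\phi_0$ and $m_i=0$ at $t=0$. Then $Q=0$ and $D^\alpha U_0=O(\delta\jb x^{-4})$, and Lemma \ref{en} gives a global solution. Fix $\psi\in C_c^\infty$ with integral $1$. Along the $x_1$-axis, $|\psi*E(0)|\,|x|^3/\log|x|\to2\delta$.

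Suppose that $|U|\le C_1\jb x^{-3}$ for $t\le1$. The operator $\psi*(I-\mathbb P)$ has a kernel of size $O(\jb x^{-3})$. So the equation $\partial_tE=-(I-\mathbb P)J$ gives
\[
|\psi*(E(t)-E(0))|\le C_2t\jb x^{-3}\log(2+|x|).
\]
Convolve the momentum equation with $\psi$ and integrate in time. As $E$ is bounded, this gives $|\int_0^t\psi*E\,ds|\le C_2\jb x^{-3}$. Hence
\[
t\,|\psi*E(0)|\le C_2\jb x^{-3}\big(1+t^2\log(2+|x|)\big).
\]
Letting $|x|\to\infty$ along the axis, we get $2\delta\le C_2t$ for all $t\in(0,1]$, which is impossible.
\end{proof}

\section{Appendix}

Estimates of the following type go back to \cite{LW,LN}. We prove the versions used above. We shall use three elementary facts.

First, integration in polar coordinates gives
\begin{equation}\label{L1}
\|\cN(t)\|_{L^1}\ls\tau^{-3/2},\qquad\|\cM(t)\|_{L^1}\ls\tau^{-1},\qquad\|K_1(t)\|_{L^1}\ls1.
\end{equation}
Second, for a radial function $K\ge0$,
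\begin{equation}\label{sph}
\int_{|y|=\eta}K(|x-y|)\,dS_y=\frac{2\pi\eta}{|x|}\int_{||x|-\eta|}^{|x|+\eta}vK(v)\,dv\le\frac{2\pi\eta}{|x|}\int_0^\infty vK(v)\,dv.
\end{equation}
Third, for $L\ge0$ and $\Lambda=1+L+|y|$,
\begin{equation}\label{Bint}
\int_{\{s\ge0:\ S(y,s)\ge L\}}\cB(y,s)\,ds\ls\Lambda^{-7/2}.
\end{equation}
Indeed, $S(y,s)\gtrsim\Lambda$ on this set. Where $|y|\le2\tau_s$, we have $\cB\ls\Lambda^{-5/2}(\sqrt\Lambda+||y|-s|)^{-3}$. Elsewhere $s\le|y|\sim\Lambda$ and $\cB\ls\tau_s^{-1/2}\Lambda^{-5}$.

\begin{lemma}\label{init}
Let $|f|\le\jb x^{-2r}$ with $r>2$, and let $j\ge0$. Then
\begin{align*}
|\Fi[b(\hat f-\hat f(0))]|&\ls\tau^{-j/2}R^{-3}&&\text{for }b\in\Gamma^{j-1},\\
|\Fi[b\hat f]|&\ls\tau^{-j/2}R^{-3}&&\text{for }b\in\Gamma^j,\\
|\Fi[e^{\pm\ii kt}b(\hat f-\hat f(0))]|&\ls\tau^{-j/2}\cR&&\text{for }b\in\Gamma^j.
\end{align*}
\end{lemma}

\begin{proof}
We may take $j=0$. The second bound follows from the first and Lemma \ref{ker}. The other two concern $\int(K(x-y)-K(x))f(y)\,dy$ for a kernel $K$.

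In the first, $|K|\ls R^{-2}$ and $|\nabla K|\ls R^{-3}$. The region $|y|\le R/2$ contributes $R^{-3}\int|y||f|\ls R^{-3}$. The rest is bounded by $R^{-3}+\int_{|y|>R/2}|x-y|^{-2}|y|^{-4}dy\ls R^{-3}$.

In the third, $|K|\ls K_0$ and $|\nabla K|\ls K_1$. The region $|y|\le d/4$ contributes $O(K_1)$, and so does the term $K(x)$ on $|y|>d/4$. It remains to bound $\int_{|y|>d/4}K_0(x-y,t)|y|^{-4}dy$. If $|x|\ge\tau/2$, \eqref{sph} gives $S^{-1}\tau^{-1/2}d^{-2}$. This is $O(\cR)$, because $d\ls\tau$ or $d\sim R$. If $|x|\le\tau/2$, then $d\ge\tau/2$, so $|y|\gtrsim\tau+|x-y|$ in the integral. Polar coordinates about $x$ then give $\tau^{-7/2}\ls\cR$.
\end{proof}

\begin{lemma}\label{conv}
The following estimates hold at $(x,t)$.
\begin{enumerate}
\item[(a)] $\displaystyle\int_0^{t/2}R^{-3}(t-s)*\cN(s)\,ds+\int_{t/2}^tR^{-3}(t-s)*\cM(s)\,ds\ls R^{-3}$.
\item[(b)] $\displaystyle\int_{t/4}^tK_1(t-s)*\cM(s)\,ds\ls\cR$. If $|x|\ge4\tau$, or if $t\ls1$, the integral may be taken over $[0,t]$.
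\item[(c)] If $|x|\le4\tau$, then
\[
\int_0^{t/2}\Big\{K_1(t-s)*\big(\cN+1_{s\le d/16}\,\cM\big)(s)+1_{s\ge d/64}\,\tau_s^{-1/2}K_0(t-s)*\cN(s)\Big\}ds\ls\cR,
\]
where $d=d(x,t)$.
\item[(d)] $\jb\cdot^{-4}*\cM(t)+\jb\cdot^{-3}*\cN(t)\ls\tau^{-1/2}\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{Bint} and $S^{-1}\le\tau^{-3/4}$, we have $\int_0^\infty\cN(y,s)\,ds\ls\jb y^{-7/2}$. So the first integral is bounded by $R^{-3}(t)*\jb\cdot^{-7/2}$. Splitting at $|y|=R/2$ gives $R^{-3}+R^{-7/2}\log(2+R)$.

In the second integral, $R(y,s)\sim R(y,t)$ and $\int_0^tR^{-3}(z,u)\,du\ls\min(|z|^{-1},\tau|z|^{-3})$. Splitting at $|x-y|=R/2$, we see that the part $R^{-5}$ of $\cM$ contributes
\[
R^{-5}R^2+\tau R^{-3}\|R^{-5}(t)\|_{L^1}\ls R^{-3}.
\]
By \eqref{Bint} with $L=\tau/2$, the part $\cB$ contributes $\jb\cdot^{-3}*S^{-7/2}\ls S^{-3}$.

(b) If $t\ls1$, use $\jb\cdot^{-4}*\jb\cdot^{-5}\ls\jb x^{-4}$. If $|x|\ge4\tau$, then $K_1(x-y,t-s)\ls|x|^{-4}$ for $|y|\le|x|/2$, and $\cM(y,s)\ls|x|^{-5}$ otherwise. By \eqref{L1}, the integral over $[0,t]$ is $O(|x|^{-4}\log(2+t)+t|x|^{-5})=O(\cR)$.

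Now let $|x|\le4\tau$ and $s\ge t/4$. Then $\cB\ls\tau^{-4}$, which contributes $O(\tau^{-3})=O(\cR)$ by \eqref{L1}. Splitting at $u=|z|/2$ gives
\[
\int_0^tK_1(z,u)\,du\ls\jb z^{-2}\min(1,\tau/|z|).
\]
So, splitting at $|x-y|=R/2$, the part $R^{-5}$ contributes $R^{-4}+\tau^{-1}R^{-2}\min(1,\tau/R)\ls S^{-1}R^{-2}$.

(c) Here $S\sim\tau$ and $d\ls\tau$. On the set $s+|y|\le d/8$ we have
\[
K_1(x-y,t-s)\ls\tau^{-1}d^{-3},\qquad\cM\ls\sqrt d\,\cN.
\]
By \eqref{L1}, this set contributes $O(\tau^{-1}d^{-5/2})$ to the terms with $K_1$. Off this set, $s\le d/16$ implies $|y|\ge s$, and hence $\cM\ls\cN$. It therefore suffices to prove, for $j=0,1$,
\begin{equation}\label{key}
d^{(j-1)/2}\iint_\Omega K_j(x-y,t-s)\cN(y,s)\,dy\,ds\ls\cR,\qquad\Omega=\{s\le t/2,\ s+|y|\ge d/64\}.
\end{equation}
On $\Omega$ we have $S(y,s)\gtrsim d+|y|$ and $R(y,s)\gtrsim\sqrt d+|y|$. Also
\[
K_j(x-y,t-s)\ls\frac{\psi(|x-y|+s-t)}{\tau+|x-y|},\qquad\psi(v)=(\sqrt\tau+|v|)^{-2-j},\qquad\|\psi\|_{L^1(\mathbb R)}\ls\tau^{-\frac{1+j}2}.
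\]
For the part $S^{-1}R^{-4}$ of $\cN$, integrate first in $s$. Its contribution to the double integral is bounded by
\[
\tau^{-\frac{3+j}2}\int d^{-1}(\sqrt d+|y|)^{-4}dy\ls\tau^{-\frac{3+j}2}d^{-3/2}.
\]
For the part $\cB$ with $|x|\ge\tau/2$, integrate first over spheres by \eqref{sph}, and then in $s$ by \eqref{Bint}. This gives
\[
\tau^{-\frac{3+j}2}\int_0^\infty\eta(d+\eta)^{-7/2}d\eta\ls\tau^{-\frac{3+j}2}d^{-3/2}.
\]
After multiplication by $d^{(j-1)/2}$, both bounds are $O(\tau^{-1}d^{-5/2})$. For the part $\cB$ with $|x|\le\tau/2$, we have $d\sim\tau$ and $\cB\ls(\tau+|y|)^{-4}$ on $\Omega$. Integrating first in $s$ gives $\tau^{-(5+j)/2}$, which becomes $O(\tau^{-3})$ after the same multiplication. This proves \eqref{key}.

(d) Split at $|x-y|=R/2$, and use $\cB\ls S^{-4}$ and \eqref{L1}. The left side is bounded by a constant times
\[
R^{-5}+(S^{-1}R^{-4}+S^{-4})\log(2+R)+\tau^{-1}R^{-4}+\tau^{-3/2}R^{-3}.
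\]
Each term is $O(\tau^{-1/2}S^{-1}R^{-2})$, because $\sqrt\tau\le R\le S\le\sqrt\tau R$.
\end{proof}

\end{document}
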